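# A short proof of the sharp measure contraction property of Grushin spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albert and Borza recently determined, by two separate arguments, the sharp measure contraction exponents of the $\alpha$-Grushin planes and of the radial Grushin spaces. We give one short, self-contained proof of both theorems. The main estimate reduces, by concavity, to $(1-\varepsilon)(1+\varepsilon)\le 1$, and the cut locus never has to be computed. The proof also gives the sharp exponent when the $\alpha$-Grushin plane is given any number of vertical variables.

## 1. Introduction

Let $\alpha\ge1$ be real and let $n,m\ge1$ be integers. Let $\mathbb G^{n,m}_\alpha$ be $\mathbb R^n_x\times\mathbb R^m_y$ with Lebesgue measure $\operatorname{vol}$ and the Carnot–Carathéodory distance $d$ of the vector fields $\partial_{x_i}$ and $|x|^\alpha\partial_{y_j}$. Throughout,
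$$
p=2\alpha,\qquad M=\max_{\rho>0}\frac{(p+1)(1+\rho)}{1+\rho^{p+1}}. \tag{1}
$$
Taking $\rho=1$ shows that $M\ge p+1$. For $\alpha=1$ we have $M=\max 3/(1-\rho+\rho^2)=4$. The definition of the measure contraction property $\operatorname{MCP}(K,N)$ is recalled in Section 5.

**Theorem.** *Suppose that $n=1$ or $\alpha=1$. Then $\mathbb G^{n,m}_\alpha$ satisfies $\operatorname{MCP}(K,N)$ if and only if $K\le0$ and $N\ge n+mM$.*

### Previous results

Juillet [J] found the sharp exponent of the Heisenberg group by estimating the Jacobian of the exponential map. Barilari and Rizzi [BR] found the sharp exponent $5$ of the classical Grushin plane, where $n=m=\alpha=1$. For the $\alpha$-Grushin plane, where $n=m=1$, Borza [B] computed the cut locus and the Jacobian. He also conjectured the sharp exponent and proved the required estimate along horizontal lines and from singular points.

The best known results are the two main theorems of Albert and Borza [AB]:

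- Their Theorem 1.1 is the case $\alpha=1$ above, with exponent $n+4m$.
- Their Theorem 1.2, which settles Borza's conjecture, is the case $n=m=1$, with exponent $N_\alpha=1+M$. Their maximization variable is our $1+\rho$.

I know of no other proof of either theorem.

Their proof for the plane starts from the optimal synthesis in [B]. It uses a blow-up analysis, a Riccati equation, and a first-contact argument with a sign analysis. It also needs an auxiliary inequality, proved by a series expansion and a second first-contact argument. Their proof for radial spaces determines the conjugate times, finds the cut locus by the extended Hadamard technique, and combines the planar estimate of [BR] with a trigonometric discriminant estimate.

### What is new

The contribution is a proof that needs none of those steps.

1. One directly proved lemma about a scalar oscillator (Lemma 1) supplies the estimates for both theorems.
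2. A reflection argument (Lemma 2) replaces the optimal synthesis and the study of conjugate points.
3. One Jacobian formula (Lemma 3) covers both families.

The case $n=1$, $m\ge2$, $\alpha>1$ comes at no extra cost and appears to be new. We make no claim when both $n\ge2$ and $\alpha>1$.

Some ingredients are borrowed. From [AB] we take the splitting $t=r+s$ at a zero of $x$, the use of (1) with $\rho=r/s$, and the elementary bound (5) with its two-line proof. For $n=m=1$, Lemma 3 is equivalent to Borza's formula [B]. The reduction of MCP to a Jacobian inequality is standard [J, BR], as is the use of symmetry to bound cut times [ABB]. All of these are proved below. We assume only textbook analysis and the equivalence of length and energy minimization.

## 2. The main estimate

Let $S$ be the generalized sine, defined by
$$
S''=-\alpha|S|^{p-2}S,\qquad S(0)=0,\quad S'(0)=1.
$$
Put $C=S'$, and let $\pi_\alpha$ be the first positive zero of $S$. For $\alpha=1$ these are $\sin$, $\cos$ and $\pi$.

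The point $(S,C)$ runs periodically around the curve $C^2+|S|^p=1$. The function $S$ is odd, and $S(s+\pi_\alpha)=-S(s)$. On $[0,\pi_\alpha]$ it is concave, symmetric about the midpoint, and satisfies $0\le S(s)\le s$. Consequently,
$$
\frac rs\,S(s)\le S(r)\le S(s),\qquad |C(s)|\le C(r)\qquad\text{if }0<r\le s\le\pi_\alpha-r. \tag{2}
$$

A nonnegative concave function $f$ on $[0,t]$ satisfies $f(\tau)\ge(\tau/t)f(t)$. So any two such functions $f,h$ satisfy
$$
\int_0^t f^{p-1}h\ \ge\ \frac{t\,f(t)^{p-1}h(t)}{p+1}. \tag{3}
$$

Put $c=\alpha/(p+1)$ and
$$
D(s)=S(s)-sC(s)=\alpha\int_0^s S(\tau)^{p-1}\tau\,d\tau\qquad(0\le s\le\pi_\alpha).
$$
The function $D$ is nonnegative and increasing. We need two lower bounds for it:
$$
D(s)\ge c\,s^2S(s)^{p-1}\qquad(0<s<\pi_\alpha), \tag{4}
$$
$$
D(r)/C(r)\ge c\,r^{p+1}\qquad(0<r<\pi_\alpha/2). \tag{5}
$$
The first is a case of (3). For the second, $(SC^{-1/\alpha})'=C^{-1-1/\alpha}\ge1$ on $(0,\pi_\alpha/2)$. Hence $(D/C)'=\alpha(SC^{-1/\alpha})^p\ge\alpha r^p$, and we integrate.

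For a curve $x(t)$ in $\mathbb R^n$, define its initial tangent line $\ell$ and two integrals:
$$
\ell(t)=x(0)+t\dot x(0),\qquad g(t)=\int_0^t|x|^p,\qquad W(t)=\int_0^t|x|^{p-2}\langle x,\ell\rangle .
$$
If $\ddot x=-\alpha v^2|x|^{p-2}x$ for a constant $v$, then
$$
\alpha v^2\,W=\langle\dot x(0),x\rangle-\langle\ell,\dot x\rangle, \tag{6}
$$
since both sides vanish at $0$ and have the same derivative.

**Lemma 1.** *Let $x(t)=A\,S(\omega t+\phi)$, with $A,\phi\in\mathbb R$ and $\omega>0$. For $0<t<\pi_\alpha/\omega$,*
$$
t\,g'(t)\le M g(t),\qquad W(t)\ge0,\qquad t\,W'(t)\le M\,W(t).
$$

*Proof.* The case $A=0$ is trivial. The assertions are unchanged if we rescale time or multiply $x$ by a nonzero constant. So we may assume that $x(t)=S(t-r)$ with $0<r\le\pi_\alpha$.

If $t\le r$, then on $[0,t]$ the function $-x$ is nonnegative and concave. Its tangent line $-\ell$ lies above it, so is nonnegative too. All three assertions follow from (3) and $M\ge p+1$.

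Now let $t=r+s<\pi_\alpha$ with $s>0$. Taking $\rho=r/s$ in (1) gives
$$
\frac tM\le\frac1{p+1}\Big(s+\frac{r^{p+1}}{s^p}\Big). \tag{7}
$$

*The bound for $g$.* We have $g'(t)=S(s)^p$, and (3) gives
$$
g(t)=\int_0^rS^p+\int_0^sS^p\ \ge\ \frac{rS(r)^p+sS(s)^p}{p+1}.
$$
If $r\ge s$, then $S(r)\ge S(s)$ by (2), so $g(t)\ge tg'(t)/(p+1)$. If $r\le s$, then $S(r)\ge(r/s)S(s)$ by (2), so $g(t)\ge tg'(t)/M$ by (7).

*The sign of $W$.* We have $\ell(t)=sC(r)-D(r)$, so (6) gives
$$
\alpha W(t)=C(r)S(s)-\ell(t)C(s)=C(r)D(s)+C(s)D(r). \tag{8}
$$
The last expression is symmetric in $r$ and $s$. For $r\le s$ it is nonnegative, because $|C(s)|\le C(r)$ and $0\le D(r)\le D(s)$. Thus $W(t)\ge0$ in all cases.

*The bound for $W$.* Since $W'(t)=S(s)^{p-1}\ell(t)$, we may assume that $\ell(t)>0$. Then $C(r)>0$, so $r<\pi_\alpha/2$, and
$$
\ell(t)=(1-\varepsilon)\,sC(r),\qquad\text{where }\ \varepsilon=\frac{D(r)}{sC(r)}\in(0,1).
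$$
Apply first (7), and then (4), (5) and $(S(s)/s)^{p-1}\le S(s)/s$:
$$
\frac{\alpha t}{M}\,sS(s)^{p-1}\ \le\ c\,s^2S(s)^{p-1}+c\,r^{p+1}\Big(\frac{S(s)}s\Big)^{p-1}\ \le\ D(s)+\varepsilon S(s).
$$
Since $sC(s)+D(s)=S(s)$, the first equality in (8) now gives
$$
\begin{aligned}
\alpha\Big(W(t)-\frac tM W'(t)\Big)
&=C(r)\Big[S(s)-(1-\varepsilon)\Big(sC(s)+\frac{\alpha t}{M}\,sS(s)^{p-1}\Big)\Big]\\
&\ge C(r)S(s)\big[1-(1-\varepsilon)(1+\varepsilon)\big]\ \ge\ 0. \qquad\blacksquare
\end{aligned}
$$

## 3. Geodesics

From now on, $n=1$ or $\alpha=1$. Fix a base point $q=(x_0,y_0)$.

An absolutely continuous curve $(x,y)$ on $[0,1]$ is *horizontal* if $\dot y=|x|^\alpha b$ with $\dot x,b\in L^2$. As usual, $d^2$ is the infimum of the energy $\int_0^1(|\dot x|^2+|b|^2)$ over horizontal curves with given endpoints. The minimizers are the constant-speed shortest paths, which we call *geodesics*.

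The distance $d$ induces the Euclidean topology. Indeed, a curve of length $\eta$ from $q$ moves $x$ by at most $\eta$ and $y$ by at most $\eta(|x_0|+\eta)^\alpha$. Conversely, a detour through $\{|x|\ge\eta\}$ gives $d(q,(x_1,y_1))\le|x_1-x_0|+2\eta+\eta^{-\alpha}|y_1-y_0|$ for every $\eta>0$.

Consider geodesics from $q$ to $(x_1,y_1)$. If $y_1=y_0$, the straight segment is the only one. Otherwise, for a given path $x\not\equiv0$, Cauchy–Schwarz shows that the unique best choice of $b$ is $|x|^\alpha w$, where $w=(y_1-y_0)/\int_0^1|x|^p$. It remains to minimize
$$
\int_0^1|\dot x|^2+\frac{|y_1-y_0|^2}{\int_0^1|x|^p}
$$
over $H^1$ paths from $x_0$ to $x_1$. A minimizer exists, because a minimizing sequence has a subsequence that converges uniformly and weakly in $H^1$.

By the Euler–Lagrange equation, every geodesic from $q$ therefore solves
$$
\ddot x=-\alpha|w|^2|x|^{p-2}x,\qquad \dot y=|x|^pw,\qquad (x,y)(0)=q,\quad\dot x(0)=u \tag{9}
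$$
for some $\lambda=(u,w)\in\mathbb R^{n}\times\mathbb R^m$. The segments correspond to $w=0$.

Let $\gamma_\lambda$ be the solution of (9). Its speed $L=L(\lambda)$, given by $L^2=|\dot x|^2+|w|^2|x|^p$, is constant, so the solution exists for all time. Since $p\ge2$, the map $E_t(\lambda)=\gamma_\lambda(t)$ is $C^1$. Rescaling time gives $E_t(a\lambda)=E_{at}(\lambda)$.

We record two consequences of (9).

**(a)** *If $L>0$, the restriction of $\gamma_\lambda$ to any nondegenerate interval determines $\lambda$.* Indeed, $x\neq0$ somewhere on the interval, and there $w=\dot y/|x|^p$. Uniqueness for the differential equation then determines $u$.

**(b)** *If $u\ne0$ and $w\ne0$, then $x_i(t)=A_iS(\omega t+\phi_i)$, with the same $\omega>0$ for all $i$.* For $\alpha=1$, take $\omega=|w|$. For $n=1$, take $A_1=(L/|w|)^{1/\alpha}$ and $\omega=L/A_1$.

Define
$$
\Omega=\{\lambda: d(q,E_1(\lambda))=L(\lambda)\},\qquad
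U=\{\lambda=(u,w): u\ne0,\ a\lambda\in\Omega\text{ for some }a>1\}.
$$
The set $\Omega$ parametrizes the geodesics from $q$. It is closed and star-shaped about $0$, and $E_1(\Omega)=\mathbb R^{n+m}$. Hence $U$ is a Borel subset of $\Omega$, and $tU\subset U$ for $0<t\le1$.

**Lemma 2.**

1. *The set $E_1(U)$ has full measure.*
2. *If $\lambda\in U$, $\mu\in\Omega$ and $E_1(\mu)=E_1(\lambda)$, then $\mu=\lambda$. In particular, $E_t$ is injective on $U$ for $0<t\le1$.*
3. *If $(u,w)\in U$ and $w\neq0$, then $\omega<\pi_\alpha$.*

*Proof.* (1) Outside $\{u=0\}$, the set $\Omega\setminus U$ meets each ray from the origin at most once. So it is null, and so is its image under the $C^1$ map $E_1$.

(2) Choose $a>1$ with $a\lambda\in\Omega$. Follow $\gamma_\mu$ on $[0,1]$ and then $\gamma_\lambda$ on $[1,a]$. This is a constant-speed shortest path, so it equals $\gamma_\nu$ for some $\nu$. By (a), $\mu=\nu=\lambda$.

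(3) Suppose that $\omega\ge\pi_\alpha$. Multiplying $(u,w)$ by $\pi_\alpha/\omega$, we stay in $U$ and arrange that $x(t+1)=-x(t)$. The curve $\gamma_{(-u,w)}$ has the same speed as $\gamma_{(u,w)}$, and its $x$-component is $x(-t)=-x(1-t)$. So both curves reach $(-x_0,\,y_0+g(1)w)$ at time $1$. Since $u\neq0$, this contradicts part 2. $\blacksquare$

## 4. The Jacobian

Because $n=1$ or $p=2$, the linearization of the first equation of (9), with $w$ fixed, has a scalar coefficient:
$$
\ddot\xi=-\alpha(p-1)|w|^2|x|^{p-2}\,\xi. \tag{10}
$$
Let $\sigma$ be the scalar solution with $\sigma(0)=0$ and $\dot\sigma(0)=1$. Then $\partial x/\partial u=\sigma I_n$. If $w=0$, then $\sigma=t$. If $\alpha=1$ and $w\ne0$, then $\sigma=\sin(|w|t)/|w|$.

**Lemma 3.** *The Jacobian $J_t=\det(\partial E_t/\partial\lambda)$ is*
$$
J_t=t\,\sigma(t)^{n-1}\,g(t)^{m-1}\,W(t).
$$

*Proof.* By continuity and rotational symmetry in $y$, we may assume that $w=ve_1$ with $v>0$. We have $y=y_0+gw$, and $x$ and $g$ depend on $w$ only through $|w|$. Hence $\partial_{w_j}E_t=(0,ge_j)$ for $j\ge2$. These columns contribute the factor $g^{m-1}$, and we are reduced to $m=1$ and $w=v$.

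Let $H=L^2/2=(|u|^2+v^2|x_0|^p)/2$. For any partial derivative $\delta$ in the variables $(u,v)$, equation (9) gives
$$
\frac{d}{dt}\big(\langle\dot x,\delta x\rangle+v\,\delta y\big)
=-\tfrac12v^2\,\delta|x|^p+\tfrac12\delta|\dot x|^2+v\,\delta(v|x|^p)=\delta H.
$$
Thus $\langle\dot x,\delta x\rangle+v\,\delta y=t\,\delta H$, which is the Gauss lemma. Also, by homogeneity, the operator $u\cdot\partial_u+v\partial_v$ sends $x$ to $t\dot x$ and $H$ to $L^2$.

In the matrix $\partial(x,y)/\partial(u,v)$, use the first fact as an operation on the last row, and the second as an operation on the last column. Each operation multiplies the determinant by $v$, so
$$
v^2J_t=\det\begin{pmatrix}\sigma I_n& t\dot x\\ t\,u^{\mathsf T}& tL^2\end{pmatrix}
=t\,\sigma^{n-1}\big(L^2\sigma-t\langle u,\dot x\rangle\big). \tag{11}
$$

Differentiation shows that $\dot x$ and $x+(\alpha-1)t\dot x$ both solve (10). Therefore
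$$
\alpha L^2\sigma=\langle u,\,x+(\alpha-1)t\dot x\rangle-\langle x_0,\dot x\rangle,
$$
since both sides solve (10), vanish at $0$, and have derivative $\alpha L^2$ there. Subtracting $\alpha t\langle u,\dot x\rangle$ and using (6), we get
$$
\alpha\big(L^2\sigma-t\langle u,\dot x\rangle\big)=\langle u,x\rangle-\langle\ell,\dot x\rangle=\alpha v^2W.
$$
Substituting this in (11) proves the lemma. $\blacksquare$

## 5. Proof of the Theorem

We recall Ohta's definition [O], in which either $N>1$, or $N=1$ and $K\le0$. For $K>0$, put
$$
R=\pi\sqrt{\frac{N-1}{K}},\qquad \kappa_t(L)=t\Big(\frac{\sin t\theta}{\sin\theta}\Big)^{N-1},\qquad\text{where }\theta=L\sqrt{\frac{|K|}{N-1}}.
$$
For $K\le0$, put $R=\infty$ and replace $\sin$ by $\sinh$. If $KL=0$ or $N=1$, read $\kappa_t(L)=t^N$. Write $\operatorname{ev}_t(\gamma)=\gamma(t)$.

The space satisfies $\operatorname{MCP}(K,N)$ if the following holds for every $q$ and every Borel set $B\subset\{d(q,\cdot)<R\}$ of finite positive measure. There is a measure $\Pi$ on the geodesics from $q$ such that
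$$
(\operatorname{ev}_1)_\#\Pi=\operatorname{vol}|_B,\qquad(\operatorname{ev}_t)_\#\big(\kappa_t(L)\,\Pi\big)\le\operatorname{vol}\quad(0<t<1). \tag{12}
$$

**Reduction to the Jacobian.** By Lemma 2(2) and the change of variables formula for injective $C^1$ maps,
$$
\operatorname{vol}(E_t(F))=\int_F|J_t|\qquad\text{for Borel }F\subset U\text{ and }0<t\le1.
$$
By Lemma 2(1) and (2), exactly one $\Pi$ satisfies the first condition in (12). It is the image under $\lambda\mapsto\gamma_\lambda$ of the measure $|J_1|\,d\lambda$ on $U\cap E_1^{-1}(B)$. The second condition then says that $\int_F\kappa_t(L)|J_1|\le\int_F|J_t|$ for all Borel $F\subset U\cap E_1^{-1}(B)$.

So $\operatorname{MCP}(K,N)$ holds if and only if, for every $q$ and every $t\in(0,1)$,
$$
|J_t|\ge\kappa_t(L)\,|J_1|\quad\text{almost everywhere on }U\cap\{L<R\}. \tag{13}
$$

For $K=0$, condition (13) is also equivalent to the formulation $\operatorname{vol}(Z_t(q,B))\ge t^N\operatorname{vol}(B)$ used in [AB], where $Z_t(q,B)$ is the set of time-$t$ points of geodesics from $q$ to $B$. Indeed, $Z_t(q,B)\supset E_t(U\cap E_1^{-1}(B))$, with equality when $B\subset E_1(U)$.

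**Sufficiency.** Let $(u,w)\in U$. Discarding a null set, we may assume that $w\ne0$. Then $\omega<\pi_\alpha$ by Lemma 2(3), so Lemma 1 applies to each coordinate of $x$ for $0<t\le1$. If $n\ge2$, then $p=2$, and $g$ and $W$ are the sums of the corresponding functions for the coordinates.

In all cases, therefore, $g(t)/t^M$ and $W(t)/t^M$ are nonnegative and nonincreasing on $(0,1]$. If $n\ge2$, concavity of the sine on $[0,\pi]$ also gives $\sigma(t)\ge t\sigma(1)\ge0$. By Lemma 3,
$$
J_t\ge t^{\,n+mM}J_1\ge0.
$$
If $K\le0$ and $N\ge n+mM$, convexity of $\sinh$ on $[0,\infty)$ gives $\kappa_t(L)\le t^N\le t^{\,n+mM}$. So (13) holds.

**Necessity.** Assume (13). Let $\rho$ attain the maximum in (1), and choose any $a>0$ with $(1+\rho)a<R$. Consider the segment given by
$$
q=(-\rho a e_1,\,0),\qquad\lambda_*=\big((1+\rho)a e_1,\,0\big).
$$
Along it, $\sigma=t$ and $W=g=a^p\int_0^t|(1+\rho)\tau-\rho|^p\,d\tau$. In particular, $g'(1)=a^p$ and $g(1)=a^p/M$. Thus
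$$
\beta(t):=\frac{J_t(\lambda_*)}{J_1(\lambda_*)}=t^n\Big(\frac{g(t)}{g(1)}\Big)^m
$$
is independent of $a$, with $\beta(1)=1$ and $\beta'(1)=n+mM$.

We check that the inequality in (13) holds at $\lambda_*$ itself. Suppose that $\lambda_k\in\Omega$ and $E_1(\lambda_k)\to E_1(\lambda_*)$. Then $L(\lambda_k)$ is bounded, and so is $\lambda_k$, because $x_0\neq0$. The segment is the only geodesic between its endpoints, so closedness of $\Omega$ and (a) give $\lambda_k\to\lambda_*$.

By Lemma 2(1), it follows that for every neighbourhood $V$ of $\lambda_*$, the set $E_1(U\cap V)$ contains almost every point near $E_1(\lambda_*)$. Hence $U\cap V$ has positive measure. By continuity, (13) yields
$$
\beta(t)\ge\kappa_t(L)\qquad\text{for all }t\in(0,1)\text{ and all }L=(1+\rho)a\in(0,R).
$$
If $K>0$, the right side tends to infinity as $L\to R$, which is impossible. So $K\le0$. Letting $L\to0$ gives $\beta(t)\ge t^N$ on $(0,1)$. Both sides equal $1$ at $t=1$, so
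$$
N\ge\beta'(1)=n+mM.\qquad\blacksquare
$$
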